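\documentclass[a4paper,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand\Kstack[1]{K_0(\mathrm{Stck}_{#1})}
\newcommand\Kvar[1]{K_0(\mathrm{Var}_{#1})}
\newcommand\LL{\mathbb{L}}
\newcommand\B{\mathrm{B}}
\newcommand\A{\mathbb{A}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\GL{\mathrm{GL}}
\newcommand\sX{\mathcal{X}}
\newcommand\sG{\mathcal{G}}
\newcommand\can{\mathrm{can}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}

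\begin{document}

\title{The motivic class of a finite reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the classifying stack of every finite complex reflection group has
class $1$ in the Grothendieck ring of algebraic stacks. The same holds, over any
field, for every finite linear group whose invariants form a polynomial ring. No
classification is used. We deduce that the class of a smooth tame orbifold
depends only on its coarse space, and equals the class of that space when the
latter is smooth.
\end{abstract}

The class $\{\B G\}$ of the classifying stack of a finite group in the
Grothendieck ring of stacks was first studied by Ekedahl \cite{E2}. He proved
that it equals $1$ for the symmetric groups and that it differs from $1$ for some
other groups, even over $\CC$. This article settles the question whether it
equals $1$ for every finite reflection group.

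The question was taken up by Delucchi and Martino \cite{DM}, who approached it
through the reflection arrangement and obtained triviality conditionally on a
conjecture. Martino and Scavia \cite{MS} proved triviality for a large class of
the imprimitive groups $G(m,e,n)$, using their structure as semi-direct products.
Martino \cite{Ma} showed that the cohomological invariants of $\{\B G\}$ are
trivial for finite subgroups of $\GL_3(\CC)$. As far as we know the question has
remained open for the exceptional groups of higher rank, among them the Weyl
groups of types $E_6$, $E_7$ and $E_8$. The quotient by a reflection group is an
affine space, but rationality alone is not enough for a conclusion of this kind:
Scavia \cite{Sc} has found a finite \'etale group scheme whose classifying stack
is stably rational and has class different from $1$.

We show that $\{\B W\}=1$ whenever $W$ has a faithful representation with a
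polynomial ring of invariants, in any characteristic (Corollary
\ref{trivial class}). Like \cite{E2} we stratify the representation by
stabilisers, but we do not compute the class of any stratum. We only compare each
stratum of the quotient stack with the corresponding stratum of the quotient
variety. For this comparison to go through by induction one needs a stronger
statement: if $W$ is normal in a group $\Gamma$ to which the representation
extends, then the stacks $[S/\Gamma]$ and $[S/(\Gamma/W)]$ have the same class
for \emph{every} $\Gamma/W$-scheme $S$. This is Theorem \ref{main}.

The stronger statement has consequences for groups that are not reflection
groups. It shows that the class of a finite complex linear group does not change
when one divides out its reflections. We then globalise this, and prove that two
smooth tame orbifolds with the same coarse space have the same class (Theorem
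\ref{orbifolds}). In the last section we determine the classes of some singular
quotient varieties, such as $(V\oplus V^*)/W$.

\section{Preliminaries}

Let $k$ be a field. Stacks will be algebraic, of finite type over $k$ and with
affine stabilisers. The ring $\Kstack{k}$ of \cite{E1} has a generator $\{X\}$
for each isomorphism class of stacks. The relations are
$\{X\}=\{Y\}+\{X\setminus Y\}$ for $Y$ closed in $X$, and $\{E\}=\LL^d\{X\}$ for
a vector bundle $E\to X$ of rank $d$, where $\LL=\{\A^1\}$. In particular a stack
has the same class as its reduction. We shall use two facts from \cite[\S1]{E1}.
The first is that the natural map from the Grothendieck ring of varieties gives
an isomorphism
\begin{equation}\label{localisation}
\Kvar{k}\bigl[\LL^{-1},(\LL^m-1)^{-1}:m\ge1\bigr]\cong\Kstack{k}.
\end{equation}
The second is that $\{\GL_n\}$ is invertible and that $\{T\}=\{\GL_n\}\{X\}$ for
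every $\GL_n$-torsor $T\to X$.

The vector bundle relation also holds for a torsor $T\to X$ under a vector bundle
$E$ of rank $d$:
\begin{equation}\label{affine bundle}
\{T\}=\LL^d\{X\}.
\end{equation}
Indeed, $T$ is the inverse image of $1$ in an extension $E'$ of the trivial line
bundle by $E$. Scaling identifies $E'\setminus E$ with $T\times\Gm$, so that
$(\LL-1)\{T\}=(\LL^{d+1}-\LL^d)\{X\}$.

In order to include twisted forms we allow semilinear actions. Thus $K$ will be a
finite extension of $k$ and $\Gamma$ a finite group acting on $K$ by
$k$-automorphisms, not necessarily faithfully. A \emph{$\Gamma$-scheme} is a
separated $K$-scheme of finite type with an action of $\Gamma$ compatible with
the action on $K$. A \emph{representation} is a finite dimensional $K$-vector
space with a semilinear action; we regard it as a $\Gamma$-scheme. Products are
taken over $K$, while quotient stacks $[S/\Gamma]$ are regarded as stacks over
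$k$. A reader interested only in constant groups may take $K=k$ throughout.

Let $A=\bigoplus_{d\ge0}A_d$ be a finitely generated graded algebra with $A_0=K$.
Recall that $\Spec A$ is smooth at its vertex precisely when $A$ is a polynomial
ring on homogeneous generators. We then call $A$ a \emph{graded polynomial ring}.
A group acting on such a ring need not act linearly on any set of generators, but
this does not affect classes.

\begin{lemma}\label{graded}
Let $A$ be a graded polynomial ring in $n$ variables, with a semilinear action of
$\Gamma$ preserving the grading. For every $\Gamma$-scheme $S$ we have
\[
\{[(S\times\Spec A)/\Gamma]\}=\LL^n\{[S/\Gamma]\}.
\]
\end{lemma}
\begin{proof}
Let $A^{(d)}$ be the subalgebra generated by the elements of degree at most $d$.
It is $\Gamma$-stable, and it is the polynomial ring on those generators which
have degree at most $d$. To extend a $K$-algebra homomorphism $A^{(d-1)}\to R$ to
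$A^{(d)}$ is the same as to extend its restriction to $A_d\cap A^{(d-1)}$ to a
$K$-linear map $A_d\to R$. Hence $\Spec A^{(d)}\to\Spec A^{(d-1)}$ is,
equivariantly, a torsor under the representation
\[
\Hom_K\bigl(A_d/(A_d\cap A^{(d-1)}),K\bigr).
\]
It follows that $[(S\times\Spec A)/\Gamma]\to[S/\Gamma]$ is a composite of
torsors under vector bundles whose ranks add up to $n$. Now apply
(\ref{affine bundle}).
\end{proof}

The next lemma is needed only in positive characteristic. Let $X$ be a
representation. Call a subgroup scheme $H$ of the additive group of $X$
\emph{admissible} if it is infinitesimal and stable under both $\Gamma$ and the
scalar action of $\Gm$. The quotient map $X\to X/H$ is then a finite universal
homeomorphism. The scheme $X/H$ is smooth, being a quotient of a smooth group,
and its coordinate ring is a graded subring of $K[X]$. This ring is therefore a
graded polynomial ring in $\dim X$ variables.

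\begin{lemma}\label{isogeny}
Let $H$ be an admissible subgroup scheme of a representation $X$. Let $X^\circ$
be the complement in $X$ of the union of a finite $\Gamma$-stable set
$\mathcal A$ of proper linear subspaces, and let $(X/H)^\circ$ be its image in
$X/H$. For every $\Gamma$-scheme $S$ we have
\[
\{[(S\times X^\circ)/\Gamma]\}=\{[(S\times(X/H)^\circ)/\Gamma]\}.
\]
\end{lemma}
\begin{proof}
We use induction on $\dim X$, for all groups at once. We may assume that
$\mathcal A$ is closed under intersection. For $Z\in\mathcal A$ let $Z^\circ$ be
the complement in $Z$ of the members properly contained in it, and let $\Gamma_Z$
be the stabiliser of $Z$. Each $Z^\circ$ is closed in the complement of the
members of smaller dimension. Removing the members in order of increasing
dimension we therefore obtain
\[
\{[(S\times X)/\Gamma]\}=\{[(S\times X^\circ)/\Gamma]\}
 +\sum_{Z\in\mathcal A/\Gamma}\{[(S\times Z^\circ)/\Gamma_Z]\}.
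\]
The image of $Z$ in $X/H$ is the closed subgroup scheme $Z/(Z\cap H)$, and
$Z\cap H$ is admissible for $\Gamma_Z$. As $X\to X/H$ is a homeomorphism, the
same formula holds with $X/H$ in place of $X$ and $Z/(Z\cap H)$ in place of $Z$.
By Lemma \ref{graded} both left hand sides equal $\LL^{\dim X}\{[S/\Gamma]\}$. By
induction the two sums agree term by term. Hence the remaining terms agree.
\end{proof}

\section{The strata of a linear quotient}

In this section $W$ is a normal subgroup of $\Gamma$ that acts trivially on $K$,
and $V$ is an $n$-dimensional representation of $\Gamma$ on which $W$ acts
faithfully. We put $Q=\Gamma/W$. No assumption is made yet on the invariants.

For a subgroup $P\subseteq W$ let $V^P$ be its fixed subspace and put
\[
V_P=V^P\setminus\bigcup_{w\in W\setminus P}V^w.
\]
The geometric points of $V_P$ are those whose stabiliser in $W$ is $P$. Following
\cite{E2} we call $P$ a \emph{stabiliser subgroup} if $V_P$ is non-empty. We
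write $N(P)$ for the normaliser of $P$ in $\Gamma$, and $N_W(P)=N(P)\cap W$. The
group $N_W(P)/P$ acts freely on $V_P$.

When the characteristic divides $|W|$, the map from $V_P/N_W(P)$ to its image in
$V/W$ may be inseparable. For the symmetric groups this is analysed by explicit
calculation in \cite[\S1]{E2}. In general it is controlled by translations. The
additive group $V^P$ acts on $V$ by translation and this action commutes with
$P$. Since taking invariants commutes with flat base change, $V^P$ acts on $V/P$.
Let $o\in V/P$ be the image of the origin and let $H_P\subseteq V^P$ be its
scheme-theoretic stabiliser.

\begin{proposition}\label{strata}
Let $P$ be a stabiliser subgroup.
\begin{enumerate}
\item[(i)] $H_P$ is an admissible subgroup scheme of the representation $V^P$ of
$N(P)/P$.
\item[(ii)] Let $V'_P$ be the image of $V_P$ in $V^P/H_P$. Then $N_W(P)/P$ acts
freely on $V'_P$, and the quotient $Y_P$ maps by a closed immersion to the open
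subscheme of $V/W$ where the stabilisers have order at most $|P|$. Its image is
the image of $V_P$.
\item[(iii)] If $K[V]^W$ is a polynomial ring, then so is $K[V]^P$.
\end{enumerate}
\end{proposition}
\begin{proof}
The orbit map $V^P\to V/P$ of $o$ is the restriction of the quotient map. It is
injective on geometric points, so its fibre $H_P$ over $o$ is infinitesimal. It
is equivariant for $\Gm$ and for $N(P)$, both of which fix $o$. This gives (i).

The orbit map induces an immersion $V^P/H_P\to V/P$. Moreover $V/P\to V/W$ is
\'etale along the image of $V_P$, since the inertia groups of the points of $V_P$
are contained in $P$ (cf.\ \cite[Exp.\ V, Prop.\ 2.2]{SGA1}). Hence
$V'_P\to V/W$ is unramified. The map $V_P\to V'_P$ is bijective on geometric
points, so $N_W(P)/P$ acts freely on $V'_P$ and $V'_P\to Y_P$ is \'etale. Thus
$Y_P\to V/W$ is unramified. It is also injective on geometric points, because an
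element of $W$ which carries one point of $V_P$ to another must normalise $P$. It
is therefore a monomorphism.

Let $Y\subseteq V/W$ be the open subscheme described in (ii). Its inverse image
in $V^P$ is exactly $V_P$, so $V_P\to Y$ is finite. As $V_P\to Y_P$ is
surjective, $Y_P\to Y$ is proper. A proper monomorphism is a closed immersion,
and (ii) follows.

For (iii) we may extend scalars to an algebraic closure of $K$ and choose
$v\in V_P$. At the image of $v$ the scheme $V/P$ is \'etale over $V/W$, hence
smooth. Translation by $v$ is an automorphism of $V/P$ taking $o$ to this point.
So $V/P$ is smooth at its vertex.
\end{proof}

\begin{remark}
Part (iii) is the well-known characteristic free form of Steinberg's fixed point
theorem \cite{St}, and the proof is the usual one. The simplest case with
$H_P\ne0$ is that of $\Sigma_2$ permuting the coordinates of $k^2$ in
characteristic $2$. The elementary symmetric functions restrict to
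$x\mapsto(0,x^2)$ on the diagonal, so that $H_P=\alpha_2$.
\end{remark}

For a $\Gamma$-scheme $S$ on which $W$ acts trivially we put
\[
D(\Gamma,W,S)=\{[S/\Gamma]\}-\{[S/(\Gamma/W)]\}\in\Kstack{k}.
\]
The difference between a quotient stack and the corresponding quotient variety is
a sum of terms of this form.

\begin{proposition}\label{comparison}
For every $\Gamma$-scheme $S$ on which $W$ acts trivially we have
\[
\LL^n\{[S/\Gamma]\}-\{[(S\times V/W)/Q]\}=\sum_P D\bigl(N(P),P,S\times V_P\bigr),
\]
where $P$ runs over representatives of the $\Gamma$-conjugacy classes of
stabiliser subgroups.
\end{proposition}
\begin{proof}
The locus in $V$ where the stabiliser in $W$ has order $m$ is locally closed. It
is the disjoint union of the $V_P$ with $|P|=m$, each of which is closed in it.
The group $\Gamma$ permutes these pieces and the stabiliser of $V_P$ is $N(P)$.
Since $[(S\times V)/\Gamma]$ is a vector bundle over $[S/\Gamma]$, we get
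\begin{equation}\label{upstairs}
\LL^n\{[S/\Gamma]\}=\sum_P\{[(S\times V_P)/N(P)]\}.
\end{equation}

By Proposition \ref{strata} the corresponding locus in $V/W$ is the disjoint
union of the $Y_P$, one for each $W$-conjugacy class of stabiliser subgroups of
order $m$. The group $Q$ permutes them, and the stabiliser of $Y_P$ is
$Q_P=N(P)/N_W(P)$. Hence
\[
\{[(S\times V/W)/Q]\}=\sum_P\{[(S\times Y_P)/Q_P]\}.
\]
Because $W$ acts trivially on $S$, the map $S\times V'_P\to S\times Y_P$ is a
torsor under $N_W(P)/P$. It follows that
\[
[(S\times Y_P)/Q_P]\cong[(S\times V'_P)/(N(P)/P)].
\]
We now apply Lemma \ref{isogeny} to the group $N(P)/P$, the representation $V^P$,
the subgroup scheme $H_P$ and the subspaces $V^P\cap V^w$ for $w\in W\setminus P$.
It allows us to replace $V'_P$ by $V_P$ without changing the class, so that
\begin{equation}\label{downstairs}
\{[(S\times V/W)/Q]\}=\sum_P\{[(S\times V_P)/(N(P)/P)]\}.
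\end{equation}
Subtracting (\ref{downstairs}) from (\ref{upstairs}) gives the proposition.
\end{proof}

\section{Groups with polynomial invariants}

We can now prove the main result.

\begin{theorem}\label{main}
Let $W$ be a normal subgroup of $\Gamma$ acting trivially on $K$. Assume that
$\Gamma$ has a representation $V$ on which $W$ acts faithfully and for which
$K[V]^W$ is a polynomial ring. Then for every $\Gamma$-scheme $S$ on which $W$
acts trivially we have
\[
\{[S/\Gamma]\}=\{[S/(\Gamma/W)]\}\in\Kstack{k}.
\]
\end{theorem}
\begin{proof}
We must show that $D:=D(\Gamma,W,S)$ is zero. We use induction on $|W|$, for all
$\Gamma$, $V$ and $S$ at once. There is nothing to prove if $W$ is trivial.
Otherwise put $n=\dim V$ and $r=\dim V^W$. As $W$ acts faithfully we have $r<n$.

Consider the formula of Proposition \ref{comparison}. Lemma \ref{graded}, applied
to the action of $Q=\Gamma/W$ on $K[V]^W$, gives
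$\{[(S\times V/W)/Q]\}=\LL^n\{[S/Q]\}$. The left hand side is therefore $\LL^nD$.

On the right hand side let first $P\ne W$. Then $P$ is normal in $N(P)$ and acts
trivially on $S\times V_P$. It acts faithfully on the representation $V$ of
$N(P)$, with polynomial invariants by Proposition \ref{strata}(iii). By induction
$D(N(P),P,S\times V_P)=0$.

There remains $P=W$, for which $N(P)=\Gamma$ and $V_P=V^W$. Now $V^W$ is a
representation of $Q$, so it defines vector bundles of rank $r$ on both
$[S/\Gamma]$ and $[S/Q]$. The corresponding term is thus $\LL^rD$. Altogether
\[
(\LL^n-\LL^r)D=0.
\]
By (\ref{localisation}) the element $\LL^n-\LL^r=\LL^r(\LL^{n-r}-1)$ is
invertible, and so $D=0$.
\end{proof}

\begin{corollary}\label{trivial class}
Let $k$ be any field and $V$ a finite dimensional $k$-vector space.
\begin{enumerate}
\item[(i)] If $W\subseteq\GL(V)$ is a finite group for which $k[V]^W$ is a
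polynomial ring, then $\{\B W\}=1$ in $\Kstack{k}$.
\item[(ii)] The same is true if $W$ is a finite \'etale subgroup scheme.
\item[(iii)] Let a finite group $\Gamma$ act linearly on $V$, and let $W$ be a
normal subgroup acting faithfully with polynomial invariants. Then
$\{\B\Gamma\}=\{\B(\Gamma/W)\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (iii) is the case $K=k$, $S=\Spec k$ of the theorem, and (i) is the case
$\Gamma=W$ of (iii). For (ii) choose a finite Galois extension $K/k$ over which
$W$ is constant. The group $\Gamma=W(K)\rtimes\Gal(K/k)$ acts semilinearly on
$V\otimes_kK$. We have $[\Spec K/\Gamma]=\B W$ and
$[\Spec K/\Gal(K/k)]=\Spec k$, so the theorem applies with $S=\Spec K$.
\end{proof}

By a \emph{reflection} we mean a linear automorphism of finite order whose fixed
subspace is a hyperplane. Suppose that the order of a finite linear group is
invertible in the base field. By the theorem of Shephard--Todd, Chevalley and
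Serre (cf.\ \cite[Ch.\ V, \S5]{Bo}), its invariants then form a polynomial ring
precisely when it is generated by reflections.

\begin{corollary}\label{reflection}
Let $G\subseteq\GL(V)$ be a finite group whose order is invertible in $k$, and
let $R$ be the subgroup generated by its reflections. Then
$\{\B G\}=\{\B(G/R)\}$ in $\Kstack{k}$. In particular $\{\B W\}=1$ for every
finite complex reflection group $W$, over any field containing the character
field of its reflection representation.
\end{corollary}
\begin{proof}
The subgroup $R$ is normal and has polynomial invariants, so Corollary
\ref{trivial class}(iii) applies. For the second statement we use that a complex
reflection representation can be realised over its character field (cf.\
\cite{CE}).
\end{proof}

\begin{example}
(i) A cyclic group of order $m$ has class $1$ over a field containing a primitive
$m$'th root of unity, so cyclic direct factors may be cancelled over such a
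field. From $W(E_7)\cong\Z/2\times\mathrm{Sp}_6(\F_2)$ we get
$\{\B\,\mathrm{Sp}_6(\F_2)\}=1$ over $\Q$. The Shephard--Todd groups
$G_{32}\cong\Z/3\times\mathrm{Sp}_4(\F_3)$ and
$G_{33}\cong\Z/2\times\mathrm{PSp}_4(\F_3)$ give the same conclusion for
$\mathrm{Sp}_4(\F_3)$ and $\mathrm{PSp}_4(\F_3)$ over $\Q(\sqrt{-3})$.

(ii) Let $W\subseteq\GL(V)$ have polynomial invariants and let $H$ be any
subgroup of $\Sigma_m$. The wreath product $W^m\rtimes H$ acts on $V^m$, where
$W^m$ has polynomial invariants. Hence $\{\B(W^m\rtimes H)\}=\{\B H\}$.
\end{example}

\begin{remark}
Some condition on the field is needed in Corollary \ref{reflection}. The group
$\Z/47$ is a complex reflection group, yet its class over $\Q$ is not $1$, by
\cite[\S5]{E2}.
\end{remark}

\subsection{Weyl groups}

Corollary \ref{reflection} applies to a Weyl group whenever the characteristic
does not divide its order. Since Theorem \ref{main} has no such hypothesis, we
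can go further.

\begin{proposition}\label{Weyl}
Let $W$ be the Weyl group of an irreducible root system and let $p\ge0$ be the
characteristic of $k$. Then $\{\B W\}=1$ in $\Kstack{k}$ in each of the following
cases:
\begin{itemize}
\item types $A_n$, $B_n$, $C_n$, $D_n$ and $G_2$, for all $p$;
\item type $F_4$, for $p\ne2$;
\item types $E_6$ and $E_7$, for $p\ne2,3$;
\item type $E_8$, for $p\ne2,3,5$.
\end{itemize}
\end{proposition}
\begin{proof}
We use Corollary \ref{trivial class} throughout. The permutation representation
of $\Sigma_n$ has polynomial invariants over any field. This gives type $A$,
which is Ekedahl's theorem, and also $W(G_2)\cong\Sigma_2\times\Sigma_3$. Types
$B_n$ and $C_n$ then follow from the example of wreath products.

If $p\ne2$, the invariants of $W(D_n)$ on $k^n$ are freely generated by
$x_1\cdots x_n$ and the first $n-1$ elementary symmetric functions of the
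$x_i^2$. If $p=2$ write $W(D_n)=M\rtimes\Sigma_n$ with $M\cong\F_2^{n-1}$. Let
this group act on $(M\otimes_{\F_2}k)\oplus k$, with $\Sigma_n$ acting on the
first summand and $a\in M$ acting by $(x,t)\mapsto(x+ta,t)$. In coordinates given
by a basis of $M$, the invariants of $M$ are freely generated by $t$ and the
$x_i^2+tx_i$. Hence $\{\B W(D_n)\}=\{\B\Sigma_n\}=1$.

The group $W(F_4)$ acts on $\Z[1/2]^4$ and contains $W(D_4)$, in its standard
representation, as a normal subgroup with quotient $\Sigma_3$. So
$\{\B W(F_4)\}=\{\B\Sigma_3\}=1$ for $p\ne2$.

In type $E$ the excluded primes are the torsion primes. At every other prime the
reduction of the weight lattice is a faithful representation, since that prime is
odd, and it has polynomial invariants by a theorem of Demazure \cite{De}.
\end{proof}

We make no claim for the exceptional types at the excluded primes.

\section{Orbifolds and their coarse spaces}

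By a \emph{tame orbifold} we mean a smooth separated Deligne--Mumford stack of
finite type over $k$ whose automorphism groups have order invertible in $k$ and
are trivial on a dense open substack. These groups act faithfully on the tangent
spaces.

The coarse space $X$ of a tame orbifold $\sX$ has tame quotient singularities. To
such a space one associates its \emph{canonical stack} $X^\can$ (cf.\
\cite[Prop.\ 2.8]{Vi}, \cite[\S4]{FMN} and \cite{GS}). This is a tame orbifold
with coarse space $X$ which depends only on $X$, and which equals $X$ when $X$ is
smooth. There is a morphism $\sX\to X^\can$ over $X$. On the automorphism group
of a geometric point it is the quotient by the subgroup generated by the elements
acting as reflections on the tangent space.

\begin{theorem}\label{orbifolds}
Let $\sX$ be a tame orbifold with coarse space $X$. Then $\{\sX\}=\{X^\can\}$ in
$\Kstack{k}$. In particular $\{\sX\}$ depends only on $X$, and $\{\sX\}=\{X\}$ if
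$X$ is smooth.
\end{theorem}
\begin{proof}
We first compare the fibres over a point $x\in X$, with residue field $F$. For
tame stacks the formation of the coarse space commutes with base change and with
passage to closed substacks. Hence the reduced fibres $\sG$ of $\sX$ and $\sG'$
of $X^\can$ are gerbes over $F$.

Choose a finite Galois extension $K/F$ and an object $\xi\in\sG(K)$ which has a
constant automorphism group $G$ and is isomorphic over $K$ to all its Galois
conjugates. The pairs consisting of an element $\sigma\in\Gal(K/F)$ and an
isomorphism $\sigma^*\xi\cong\xi$ form an extension $\Gamma$ of $\Gal(K/F)$ by
$G$, and $\sG=[\Spec K/\Gamma]$. The fibre of the tangent bundle of $\sX$ at
$\xi$ is a semilinear representation $V$ of $\Gamma$ on which $G$ acts
faithfully. The subgroup $R$ generated by the reflections in $G$ is normal in
$\Gamma$, and $K[V]^R$ is a polynomial ring.

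The morphism $\sG\to\sG'$ kills $R$ and so factors through
$[\Spec K/(\Gamma/R)]$. The resulting morphism of gerbes over $F$ is bijective on
automorphism groups and is therefore an equivalence. Theorem \ref{main}, with
base field $F$, now gives
\begin{equation}\label{fibres}
\{\sG\}=\{\sG'\}\in\Kstack{F}.
\end{equation}

It remains to spread this out. We may assume that $\sX$ has pure dimension $n$.
Let $T$ and $T'$ be the frame bundles of the tangent bundles of $\sX$ and
$X^\can$. They are algebraic spaces over $X$, and it is enough to prove
$\{T\}=\{T'\}$ in $\Kstack{k}$. By (\ref{fibres}) their fibres over $x$ have the
same class in $\Kstack{F}$. By (\ref{localisation}) there is thus a product $u$
of factors $\LL$ and $\LL^m-1$ with
\[
u\cdot(\{T_x\}-\{T'_x\})=0\in\Kvar{F}.
\]
(An algebraic space has a finite stratification by schemes and so has a class in
this ring.) The identity involves only finitely many varieties, closed immersions
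and isomorphisms. All of them extend over some dense open subscheme $U$ of the
closure of $x$. Regarding the extensions as $k$-varieties we get
$u\cdot(\{T_U\}-\{T'_U\})=0$ in $\Kvar{k}$, and hence $\{T_U\}=\{T'_U\}$ in
$\Kstack{k}$. We conclude by noetherian induction on $X$.
\end{proof}

\begin{example}
Let $k=\CC$, and let $\Lambda$ be the coroot lattice and $W$ the Weyl group of an
irreducible root system of rank $n$. The quotient of the torus
$\Lambda\otimes\Gm$ by $W$ is $\A^n$ (cf.\ \cite[Ch.\ VI, \S3]{Bo}), so that
\[
\{[(\Lambda\otimes\Gm)/W]\}=\LL^n.
\]
For an elliptic curve $E$ the quotient of $\Lambda\otimes E$ by $W$ is a weighted
projective space, by a theorem of Looijenga \cite{Lo}. Its canonical stack has
the form $[(\A^{n+1}\setminus\{0\})/\Gm]$. Whatever the curve $E$, we therefore
have
\[
\{[(\Lambda\otimes E)/W]\}=1+\LL+\dots+\LL^n.
\]
\end{example}

\begin{remark}
When $X$ is smooth, Bresciani and Vistoli \cite{BV} have shown that the gerbes
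$\sG$ above are neutral. We have not used this, and neutrality alone would not
give (\ref{fibres}), as a classifying stack need not have class $1$.
\end{remark}

\section{Classes of quotient varieties}

One may also ask when the quotient variety of a representation $U$ has class
$\LL^{\dim U}$. This question goes back to Looijenga and is studied in \cite{EV}
and \cite{E2}. For sums of permutation representations of $\Sigma_n$ in
characteristic zero the answer is affirmative by a lemma of Totaro
\cite[Lemma 4.4]{Go}. That result extends to all reflection groups.

\begin{proposition}\label{varieties}
Let $W$ be a finite group.
\begin{enumerate}
\item[(i)] If $W$ acts faithfully on the $k$-vector space $V$ with polynomial
invariants, then $\{V^m/W\}=\LL^{m\dim V}$ in $\Kstack{k}$ for all $m\ge1$.
\item[(ii)] Assume that $|W|$ is invertible in $k$. Let $V_1,\dots,V_m$ be
faithful $k$-representations in which the same elements act as reflections, and
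assume that these elements generate $W$. If $U=V_1\oplus\dots\oplus V_m$, then
$\{U/W\}=\LL^{\dim U}$ already in $\Kvar{k}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), a stabiliser subgroup $P$ for $V^m$ arises by passing $m$ times to the
stabiliser of a geometric point of $V$. By Proposition \ref{strata}(iii) it has
polynomial invariants on $V$. Apply Proposition \ref{comparison} to the
representation $V^m$, with $\Gamma=W$ and $S=\Spec k$. Every term on its right
hand side vanishes, by Theorem \ref{main} applied to the representation $V$ of
$N(P)$. Hence $\{V^m/W\}=\LL^{m\dim V}\{\B W\}=\LL^{m\dim V}$.

For (ii) we again prove more. Let $W$ be normal in a finite group $\Gamma$ of
order invertible in $k$, and suppose that the $V_i$ are representations of
$\Gamma$. Let $S$ be a quasi-projective $k$-scheme with a free action of
$Q=\Gamma/W$. We claim that
\[
\{(S\times U)/\Gamma\}=\LL^{\dim U}\{S/Q\}\in\Kvar{k},
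\]
and we use induction on $m$, starting from the trivial case $m=0$.

Write $U=V_1\oplus U'$. As $|\Gamma|$ is invertible, taking quotients commutes
with passing to invariant locally closed subschemes. So $(S\times U)/\Gamma$ is
stratified by the schemes $(S\times(V_1)_P\times U')/N(P)$, where $P$ runs over
the stabiliser subgroups for $V_1$ up to conjugacy in $\Gamma$. By Proposition
\ref{strata}(iii) each $P$ is generated by reflections of $V_1$, and these are
reflections of every $V_i$. Moreover $N(P)/P$ acts freely on $S\times(V_1)_P$.
The induction hypothesis therefore applies to each stratum, and summing we get
\[
\{(S\times U)/\Gamma\}=\LL^{\dim U'}\sum_P\{(S\times(V_1)_P)/N(P)\}
 =\LL^{\dim U'}\{(S\times V_1/W)/Q\}.
\]
By the proof of Lemma \ref{graded}, the map $(S\times V_1/W)/Q\to S/Q$ is a
composite of torsors under vector bundles. Over a scheme such torsors are Zariski
locally trivial. The last class is thus $\LL^{\dim V_1}\{S/Q\}$ in $\Kvar{k}$,
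which proves the claim.
\end{proof}

Part (ii) applies to any sum of copies of a complex reflection representation
$V$, its dual and its Galois conjugates. In particular the symplectic quotient
$(V\oplus V^*)/W$ has class $\LL^{2\dim V}$ in $\Kvar{\CC}$.

All our results concern classes. Totaro \cite{To} has compared the triviality of
$\{\B G\}$ with the condition that the motive of $\B G$ be mixed Tate. The
argument given here does not determine the motives of the individual strata, and
it does not decide whether every reflection group satisfies that condition.

\end{document}
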